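\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Unitary Coupled Cluster Theory Is Not Exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
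Unitary coupled cluster (UCC) theory writes a many-electron state as $\exp(T-T^*)e_0$, where $e_0$ is a reference determinant and $T$ is a combination of particle-hole excitations. It has been an open question whether every state has this form when no excitation is left out. We show that the answer is no. For $d \geq 6$ electrons in $n \geq 3d+10$ spin-orbitals, we construct a family of complex states of which almost none is a UCC state. The obstruction comes from a circle symmetry. The proof combines spectral perturbation theory with the Ax--Schanuel theorem.
\end{abstract}

\section{Introduction}

Wave function methods in quantum chemistry come in hierarchies. One approximates the state of $d$ electrons by exciting a few of them out of a reference determinant $e_0$, and one improves the approximation by raising the excitation level. A hierarchy is called {\em exact} if its last member can represent every state. For configuration interaction this is a tautology. In coupled cluster theory, every state that is not orthogonal to $e_0$ is a multiple of $\exp(T)e_0$ for a unique cluster operator $T$. The reason is that $T$ is nilpotent, so the logarithm is a finite sum.

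Unitary coupled cluster theory \cite{BKN, Kut} replaces $\exp(T)$ by the unitary operator $\exp(T-T^*)$. This ansatz has become a standard tool for chemistry on quantum computers \cite{Anand, Peruzzo}. It has as many parameters as the space of states, and it reaches states that are orthogonal to $e_0$. But $T$ does not commute with $T^*$, and there is no finite logarithm.

The exactness problem for UCC was formulated and studied by Evangelista, Chan and Scuseria \cite{ECS}. They proved that certain ordered products of elementary exponentials are exact, and they showed that other orderings are not. For the single exponential, they derived a differential equation that lifts a path of states to a path of amplitudes. It yields exactness unless the critical points of the UCC map are pathological, a scenario they considered unlikely. They integrated that equation for real states of six electrons in twelve spin-orbitals, and they met no obstruction. To our knowledge, neither a proof of exactness nor a counterexample has appeared.

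This article settles the problem in the negative. Whenever $d \geq 6$ and $n \geq 3d+10$, there are states in $\wedge^d\CC^n$ that are not proportional to $\exp(T-T^*)e_0$ for any choice of complex amplitudes, of any size. Our states have complex coefficients, and the proof needs this. We do not decide the variant of the problem in which states and amplitudes are both real.

The obstruction is easy to describe. Suppose that a circle of orbital rotations fixes $e_0$ and multiplies the target state by a phase. Then the amplitudes that represent the target come in circles, and one unknown is lost. This count is not a proof, because the equations might be dependent. They are also transcendental, with infinitely many branches to rule out. Most of our work goes into finding states for which every branch can be controlled. Two of our tools come from other subjects. The first is the fact that perfect state transfer forces equal spectral measures, which is familiar from quantum walks \cite{God}. The second is the theorem of Ax \cite{Ax}, which we use to analyze intersections of excess dimension in the manner of Zilber \cite{Zil}.

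The paper is structured as follows. Section \ref{sec2} defines the UCC map, states the main result (Theorem \ref{thm:main}), and explains the symmetry. Section \ref{sec3} builds our states from six double excitations. Their spectral data are governed by a $4 \times 4$ matrix, and Proposition \ref{prop:generic} collects what we need about it. In Section \ref{sec4} we prove that all amplitudes that could represent such a state lie in a fixed space of dimension nine (Theorem \ref{thm:confine}). Section \ref{sec5} rewrites the UCC equations in that space as ten real equations in nine real unknowns. Section \ref{sec6} shows that these equations have no solution for almost all of our states.

\section{The Unitary Ansatz}
\label{sec2}

The state space is $\cH = \wedge^d \CC^n$. It has the orthonormal basis of Slater determinants $e_I$, where $I$ runs over the $d$-subsets of $[n] = \{1,\ldots,n\}$. Inner products are linear in the second argument. The reference state is $e_0 = e_{[d]}$. The orbitals in $[d]$ are {\em occupied}, and the others are {\em virtual}.

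For $I \neq [d]$, the {\em excitation operator} $X_I$ is the product of the annihilation operators for the orbitals in $[d] \backslash I$ and the creation operators for the orbitals in $I \backslash [d]$. Its sign is fixed by $X_I e_0 = e_I$. These operators commute. A product of two of them is zero if they use a common orbital. Otherwise it is again an excitation operator, up to sign. A vector of {\em amplitudes} is an element $t = \sum_I t_I e_I$ of $e_0^\perp$. We set
$$ T(t) \,=\, \sum_{I \neq [d]} t_I X_I \qquad {\rm and} \qquad H(t) \,=\, T(t) + T(t)^*. $$
The Hermitian operator $H(t)$ is $\RR$-linear in $t$, and $H(t)e_0 = t$. Since $T(t)-T(t)^* = iH(-it)$, we may write the UCC ansatz as $\exp(iH(t))e_0$. A nonzero vector $\psi \in \cH$ is a {\em UCC state} if
\begin{equation} \label{eq:ucc}
\exp(iH(t))\,e_0 \,\in\, \CC \psi \qquad \hbox{for some } t \in e_0^\perp .
\end{equation}
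The ansatz is {\em exact} if every nonzero vector is a UCC state.

\begin{example}[$d=1$]
For one electron, $H(t)$ has rank at most two. For $t \neq 0$ we find
$$ \exp(iH(t))\,e_0 \,=\, \cos(\|t\|)\, e_0 \,+\, i \sin(\|t\|)\, t/\|t\| . $$
Every line in $\cH$ contains such a vector, so the ansatz is exact.
\end{example}

With more electrons this is no longer true.

\begin{theorem} \label{thm:main}
If $d \geq 6$ and $n \geq 3d+10$, then some nonzero vectors in $\wedge^d \CC^n$ are not UCC states.
\end{theorem}

A more precise version appears in Theorem \ref{thm:family}. We start with two observations. The first is a conservation law. Since $\exp(iH(t))$ commutes with $H(t)$, any unit vector $\psi$ in (\ref{eq:ucc}) satisfies
\begin{equation} \label{eq:cospectral}
\langle \psi, F(H(t))\, \psi \rangle \,=\, \langle e_0, F(H(t))\, e_0 \rangle \qquad \hbox{for every function } F.
\end{equation}
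In particular, we have $\langle \psi, H(t) \psi \rangle = 0$ and $\|H(t)\psi\| = \|t\|$.

The second observation concerns symmetry. Let $Q$ be the operator that counts the electrons in some fixed set of virtual orbitals. Then $Qe_0 = 0$, and
$$ e^{i\alpha Q}\, H(t)\, e^{-i \alpha Q} \,=\, H(e^{i\alpha Q} t) \qquad \hbox{for all } \alpha \in \RR. $$
This identity has the following immediate consequence.

\begin{lemma} \label{lem:circle}
Suppose that $Q\psi = \psi$. If $t$ solves (\ref{eq:ucc}), then so does $e^{i \alpha Q} t$ for every $\alpha \in \RR$.
\end{lemma}

The space of amplitudes has the same dimension as $\PP(\cH)$. For a state as in Lemma \ref{lem:circle}, we can fix the phase of one amplitude, and then (\ref{eq:ucc}) has one more real equation than real unknowns. We shall exhibit states for which that extra equation is a true obstruction.

\section{A Family of States}
\label{sec3}

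From now on we fix $d \geq 6$ and $n \geq 3d+10$. We give six of the occupied orbitals the names $o_{xy}$, where $x,y$ are distinct letters in $\{a,b,c\}$. We also select virtual orbitals $p_{xi}$ and $q_{xi}$, where $x \in \{a,b,c\}$ and $i \in \{1,2\}$. These satisfy $p_{a1} = p_{a2}$ and $p_{b1} = p_{b2}$, and they are otherwise distinct. So, there are ten of them. For each letter $x$ we define two double excitations:
$$ \begin{matrix}
x_1 & \hbox{moves the two electrons in} & \{o_{xy} : y \neq x\} & \hbox{to} & \{p_{x1}, q_{x1}\}, \\
x_2 & \hbox{moves the two electrons in} & \{o_{yx} : y \neq x\} & \hbox{to} & \{p_{x2}, q_{x2}\}.
\end{matrix} $$
The operators $x_1$ and $y_2$ share an orbital unless $x=y=c$. Hence the nonzero monomials in our six excitations are the squarefree monomials in $a_1,b_1,c_1$, the squarefree monomials in $a_2,b_2,c_2$, and $c_1c_2$. Applied to $e_0$, they give $16$ orthonormal vectors. The orbital $q_{xi}$ is used by $x_i$ only. Therefore $x_i^*$ removes the factor $x_i$ from such a vector if that factor is present, and it gives zero otherwise.

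Swapping the subscripts $1$ and $2$ defines an involution on the span of these $16$ vectors. For a nonconstant squarefree monomial $w$ in $a,b,c$, let $w_i$ be its copy in $a_i,b_i,c_i$. We set
$$ e_w \,=\, \tfrac{1}{\sqrt 2} (w_1+w_2)\, e_0 \qquad {\rm and} \qquad e_{cc} \,=\, c_1c_2\, e_0. $$
The fixed space of the involution is $\CC e_0 \oplus \cC$, where $\cC = \cC_{\rm even} \oplus \cC_{\rm odd}$ and
$$ \cC_{\rm even} \,=\, {\rm span}\{e_a, e_{bc}, e_{abc}, e_{cc}\}, \qquad
\cC_{\rm odd} \,=\, {\rm span}\{e_b, e_c, e_{ab}, e_{ac}\}. $$
Next, choose two disjoint $d$-sets $I_1,I_2$ among the remaining virtual orbitals, and put
$$ \Omega \,=\, \tfrac{1}{\sqrt 2} (e_{I_1} + e_{I_2}) \qquad {\rm and} \qquad \cW \,=\, \CC e_0 \oplus \CC \Omega \oplus \cC. $$

For $u \in \cC$, the operator $H(u)$ commutes with the involution, so it preserves $\CC e_0 \oplus \cC$. It also annihilates $\Omega$. The operator $H(\Omega)$ swaps $e_0$ and $\Omega$, and it vanishes on their orthogonal complement. We conclude:
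\begin{equation} \label{eq:invariant}
\hbox{If $t \in \CC \Omega \oplus \cC$, then $H(t)$ preserves $\cW$ and $\cW^\perp$.}
\end{equation}

Our states are small perturbations of $\Omega$. Namely, for $\eps > 0$ we consider
\begin{equation} \label{eq:family}
\psi \,=\, \Omega + \eps \phi, \qquad {\rm where} \quad
\phi \,=\, \sqrt 2\, (\beta e_b + \gamma e_c + \beta' e_{ab} + \gamma' e_{ac}) \,\in\, \cC_{\rm odd}.
\end{equation}
We identify $\phi$ with the point $(\beta,\gamma,\beta',\gamma')$ in $\CC^4 \simeq \RR^8$. Let $Q$ count the electrons in $q_{b1},q_{b2},q_{c1},q_{c2}$, in one orbital of $I_1$, and in one orbital of $I_2$. Then $Q\Omega = \Omega$ and $Q \phi = \phi$, so Lemma \ref{lem:circle} applies. Theorem \ref{thm:main} is a consequence of the following result.

\begin{theorem} \label{thm:family}
There exist an open ball $U \subset \CC^4$ and $\eps_0 > 0$ with the following property. For each $\eps \in (0,\eps_0)$, the set of all $\phi \in U$ for which $\Omega + \eps \phi$ is a UCC state has Lebesgue measure zero.
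\end{theorem}

The proof will be completed in Section \ref{sec6}. In the rest of this section we choose the ball $U$.

For $u \in \cC$, let $A(u)$ denote the compression of $H(u)$ to $\cC$. This is a Hermitian $8 \times 8$ matrix. For $\phi$ as in (\ref{eq:family}), the matrix $A(\phi)$ exchanges $\cC_{\rm even}$ and $\cC_{\rm odd}$. In the bases above,
\begin{equation} \label{eq:S}
A(\phi) \,=\, \begin{bmatrix} 0 & S \\ S^* & 0 \end{bmatrix}, \qquad {\rm where} \quad
S \,=\, \begin{bmatrix}
0 & 0 & \bar \beta & \bar \gamma \\
\gamma & \beta & 0 & 0 \\
\gamma' & \beta' & \gamma & \beta \\
0 & \sqrt 2 \gamma & 0 & 0
\end{bmatrix}.
\end{equation}
The eigenvalues of $A(\phi)$ are the singular values $\mu_1,\ldots,\mu_4$ of $S$ and their negatives $\mu_{-j} = -\mu_j$. They are indexed by $J = \{\pm 1,\pm 2,\pm 3,\pm 4\}$. When they are distinct, we write $P_j$ for the rank one eigenprojection of $\mu_j$. Let $\chi(z) = \det(z - S^*S)$. We shall need three special cases.

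\begin{example}[$\beta' = \gamma' = 0$] \label{ex:one}
Let $\beta > \gamma > 0$. The matrix $S$ splits into two $2 \times 2$ blocks. Its singular values are $\beta \pm \gamma$ and
$$ \frac12 \Bigl( \sqrt{\beta^2 + (3+2\sqrt2)\gamma^2} \,\pm\, \sqrt{\beta^2 + (3-2\sqrt2)\gamma^2}\, \Bigr). $$
These four functions, together with the constant $1$, are linearly independent over $\RR$. At the point $(2,1,0,0)$, their squares are $9$, $1$ and $(7 \pm \sqrt{41})/2$. These are distinct and nonzero.
\end{example}

\begin{example}[$\phi = (2,1,0,1)$] \label{ex:two}
Here $S^*S$ is an integer matrix, and
$$ \chi(z) \,=\, z^4 - 18z^3 + 92 z^2 - 113 z + 18. $$
This polynomial is irreducible over $\QQ$. Indeed, its factorization into irreducibles modulo $3$ is $z(z^3+2z+1)$, and its roots are positive. So, a factorization over $\ZZ$ would yield a root among $3,6,9,18$. The values of $\chi$ at these numbers are $102$, $60$, $-108$ and $27792$.
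\end{example}

\begin{example}[$\phi = (0,1,0,0)$] \label{ex:three}
Here $\chi(z) = (z-1)^3(z-2)$. On the whole space $\cH$, the operator $H(\phi)$ is the sum of $c_1+c_1^*$ and $c_2+c_2^*$. These two commute, and their eigenvalues are $0$ and $\pm 1$. Thus $2$ is a root of $\chi$, but it is not an eigenvalue of $H(\phi)^2$.
\end{example}

The extra equation in (\ref{eq:ucc}) will involve the functions
\begin{equation} \label{eq:g}
g_j(\phi) \,=\, \sqrt 2\, \bar m\, \mu_j \,\langle e_a, P_j \phi \rangle, \qquad {\rm where} \quad m \,=\, \bar\beta \beta' + \bar\gamma \gamma'.
\end{equation}
Changing the sign of $\cC_{\rm odd}$ conjugates $P_j$ into $P_{-j}$. This shows that $g_{-j} = g_j$.

\begin{proposition} \label{prop:generic}
There is an open ball $U \subset \CC^4$ such that the eight eigenvalues $\mu_j$ are distinct, nonzero and real analytic near its closure $\overline U$, and the following conditions hold.
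\begin{itemize}
\item[(a)] We have $P_j \phi \neq 0$ for all $\phi \in \overline U$ and $j \in J$.
\item[(b)] For $\phi \in \overline U$, no $\mu_j$ is an eigenvalue of the restriction of $H(\phi)$ to $\cW^\perp$.
\item[(c)] The functions $1,\mu_1,\mu_2,\mu_3,\mu_4$ on $U$ are linearly independent over $\RR$.
\item[(d)] There are no constants $\sigma_1,\ldots,\sigma_4 \in \RR$ such that $\re(e^{i\sigma_j} g_j) = 0$ on $U$ for $j=1,\ldots,4$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a ball $U_0 \subset \CC^4$ centered at $(2,1,0,0)$ on which the $\mu_j$ are distinct and nonzero. The $\mu_j$ and $P_j$ are real analytic on $U_0$.

At the point in Example \ref{ex:two}, every nonzero rational vector is a cyclic vector for $S^*S$. This applies to $\phi/\sqrt2$ and to $S^* e_a$. Cyclicity is the nonvanishing of a determinant. Hence both vectors are cyclic for generic $\phi \in \RR^4$, and also for generic $\phi \in \CC^4$. Here ``generic'' means outside a proper real algebraic subset. For $v \in \cC_{\rm odd}$ we have $\|P_jv\| = \|P_{-j}v\|$, so a cyclic vector $v$ has $P_j v \neq 0$ for all $j \in J$. Thus $P_j \phi \neq 0$ and $P_j e_a \neq 0$ at generic real points and at generic complex points of $U_0$.

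For real $\phi$, let $R(z)$ be the characteristic polynomial of $H(\phi)^2$ on $\cW^\perp$. This subspace has a rational basis, so both $R$ and $\chi$ are monic polynomials in $\QQ[\beta,\gamma,\beta',\gamma'][z]$. By Example~\ref{ex:two}, $\chi$ is irreducible in that ring. By Example \ref{ex:three}, it does not divide $R$. Hence the resultant of $\chi$ and $R$ is nonzero at some real point. The same resultant, formed for complex $\phi$, is therefore a nonzero polynomial on $\RR^8$. We can now choose a ball $U$ with $\overline U \subset U_0$ that satisfies (a) and (b).

An analytic identity on $U$ persists on $U_0$. So, (c) follows from Example \ref{ex:one}. Suppose that (d) fails, so that $\re(e^{i\sigma_j} g_j) = 0$ on $U_0$. At generic real points of $U_0$, the number $g_j$ is real, and it is nonzero because $P_j$ has rank one. Hence $\cos \sigma_j = 0$, and all $g_j$ are real throughout $U_0$. On the other hand, setting $m' = \beta \gamma' + \gamma \beta'$, we compute from (\ref{eq:S}) that
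$$ \sum_{j \in J} \mu_j^2\, g_j \,=\, \sqrt2\, \bar m \,\langle e_a, SS^*S \phi \rangle
\,=\, 2(|\beta|^2 + |\gamma|^2)\,|m|^2 \,+\, 8 \bar\beta \bar\gamma\, \bar m\, m'. $$
For real $\beta$ and $\gamma$, the imaginary part equals $8 \beta \gamma (\beta^2-\gamma^2) \im(\bar\beta' \gamma')$. This does not vanish identically on $U_0$, which is a contradiction.
\end{proof}

We fix this ball $U$. In what follows, $C$ and the constants in $O(\cdot)$ depend only on $d$, $n$ and $U$.

\section{Confining the Amplitudes}
\label{sec4}

A solution of (\ref{eq:ucc}) has $\binom{n}{d}-1$ coordinates, and there is no bound on its length. We show in this section that, for our states, its direction is severely constrained.

\begin{theorem} \label{thm:confine}
There is a constant $C_0$ such that the following holds for all small $\eps > 0$ and all $\phi \in U$. If $\psi = \Omega + \eps\phi$ is a UCC state, then every solution of (\ref{eq:ucc}) lies in $\CC\Omega \oplus \cC$, and there is a solution
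\begin{equation} \label{eq:normalform}
t \,=\, s\,(\Omega + \eps \phi + \eps^2 y) \qquad \hbox{with $\,s > 0$, $\,y \in \cC\,$ and $\,\|y\| \leq C_0$.}
\end{equation}
\end{theorem}

The key point is that $\Omega$ responds to excitations more weakly than $e_0$ does. This is why $\Omega$ has two terms. We write $\Pi$ for the orthogonal projection onto $e_0^\perp$.

\begin{lemma} \label{lem:weak}
Every $t \in e_0^\perp$ satisfies $\|\Pi H(t) \Omega\| \leq \|t\|/\sqrt2$.
\end{lemma}

\begin{proof}
We have $T(t) \Omega = 0$, since $\Omega$ has no electron in an occupied orbital. Write $I = I' \cup I''$ with $I' \subset [d]$ and $I''$ virtual. If $I' = \emptyset$, then $X_I^* \Omega \in \CC e_0$. Otherwise $X_I^* \Omega$ is zero, unless $I''$ is a proper subset of $I_1$ or $I_2$. If $I'' \subset I_\ell$, then $X_I^* \Omega$ is $\pm 1/\sqrt2$ times the determinant indexed by $([d] \backslash I') \cup (I_\ell \backslash I'')$. These determinants are distinct for distinct $I$.
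\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:confine}]
Set $\hat\psi = \psi/\|\psi\|$. By Lemma \ref{lem:weak}, all $t' \in e_0^\perp$ satisfy
\begin{equation} \label{eq:weak}
\|\Pi H(t') \hat\psi\| \,\leq\, (1/\sqrt2 + C \eps)\, \|t'\|.
\end{equation}
We also have $\Pi H(\psi) \psi = \eps^2 A(\phi) \phi$, and so $\Pi H(\hat \psi) \hat\psi = O(\eps^2)$.

Let $t$ be a solution of (\ref{eq:ucc}). Write $t = x \hat\psi + t'$ with $t' \perp \hat\psi$. The space $\CC\Omega \oplus \cC$ is invariant under $Q$. By Lemma \ref{lem:circle}, we may thus assume $x \geq 0$. Then
$$ H(t) \hat\psi \,=\, x e_0 + r, \qquad {\rm where} \quad r \,=\, x\, \Pi H(\hat\psi) \hat\psi \,+\, \Pi H(t') \hat\psi. $$
The conservation law (\ref{eq:cospectral}) gives $r \perp \hat\psi$ and $\|r\| = \|t'\|$. Together with (\ref{eq:weak}), this implies $\|t'\| \leq C \eps^2 x$. Since $t \neq 0$, we have $x > 0$. We now divide $t$, $t'$ and $r$ by $x$. This does not affect (\ref{eq:cospectral}). After rescaling, $t = \hat\psi + t'$, and both $t'$ and $r$ are $O(\eps^2)$.

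Let $\cK$ be the orthogonal complement of $e_0$ and $\hat\psi$. On $\CC e_0 \oplus \CC\hat\psi \oplus \cK$ we have
$$ H(t) \,=\, \begin{bmatrix} 0 & 1 & t'^* \\ 1 & 0 & r^* \\ t' & r & B \end{bmatrix} $$
for some Hermitian operator $B$ on $\cK$. For $z \notin \RR$, consider the upper left $2 \times 2$ block of $(z-H(t))^{-1}$. Its diagonal entries agree, by (\ref{eq:cospectral}). Hence so do those of its inverse, which is a Schur complement. This says that $\langle t', (z-B)^{-1} t' \rangle = \langle r, (z-B)^{-1} r \rangle$. Consequently,
\begin{equation} \label{eq:equalweights}
\|E t'\| \,=\, \|E r\| \qquad \hbox{for every spectral projection $E$ of $B$.}
\end{equation}

Let $E_0$ be the orthogonal projection onto $\cW^\perp$, and set $\tau = E_0 t'$. We must show that $\tau = 0$. Let $B_0$ be the compression of $H(t-\tau)$ to $\cK$. By (\ref{eq:invariant}), it preserves $\cK \cap \cW$ and $\cW^\perp$. We have $t - \tau = \Omega + \eps\phi + O(\eps^2)$, and the compression of $H(\Omega)$ to $e_0^\perp$ is zero. Therefore $B_0 = \eps H(\phi) + O(\eps^2)$ on $\cW^\perp$. The projections onto $\cK \cap \cW$ and onto $\cC$ differ by $O(\eps)$. So, the eigenvalues of $B_0$ on $\cK \cap \cW$ are $\eps \mu_j + O(\eps^2)$. By Proposition \ref{prop:generic} (b), the spectra of the two blocks of $B_0$ are at distance at least $\eps/C$.

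We have $\|B - B_0\| \leq C \|\tau\| = O(\eps^2)$. Let $E$ be the spectral projection of $B$ for the eigenvalues that lie near the spectrum of $B_0$ on $\cW^\perp$. The contour integral formula for spectral projections \cite[Chapter II]{Kato}, applied to $B/\eps$ and $B_0/\eps$, yields $\|E - E_0\| \leq C \|\tau\|/\eps$. Now (\ref{eq:equalweights}) implies
$$ \|\tau\| \,=\, \|E_0 t'\| \,\leq\, \|E_0 r\| + \|E - E_0\| \,(\|t'\| + \|r\|) \,\leq\, \|E_0 r\| + C \eps \|\tau\|. $$
By (\ref{eq:invariant}), we have $E_0 r = E_0 H(\tau) \hat\psi$. Hence (\ref{eq:weak}) gives $\|\tau\| \leq (1/\sqrt2 + C\eps) \|\tau\|$. For small $\eps$, this forces $\tau = 0$.

Undoing the rescaling, we see that $t$ lies in $\CC\Omega \oplus \cC$ and equals $x(\Omega + \eps\phi + O(\eps^2))$. It thus has the form $x'(\Omega + \eps\phi + \eps^2 y)$ with $x' \in \CC \backslash \{0\}$ and $y \in \cC$ bounded. One more application of Lemma~\ref{lem:circle} makes $x'$ positive.
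\end{proof}

\section{Frequencies and Phases}
\label{sec5}

We are left with a problem in the ten-dimensional space $\cW$. Our next goal is to write it in terms of eigenvalues. Set $v = \phi + \eps y$, and let $\hat H$ be the restriction of $H(\Omega + \eps v)$ to $\cW$. Here $y$ ranges over a fixed large ball in $\cC$. Its radius exceeds $C_0$ and also $\|A(\phi)\phi\|$ for all $\phi \in \overline U$. All error terms in this section are real analytic jointly in $\eps$ and the other variables, including at $\eps = 0$. In particular, they may be differentiated with respect to the other variables.

Suppose that $\lambda \in \RR$ is nonzero and is not an eigenvalue of $\eps A(v)$. Then the vector
$$ w_\lambda \,=\, e_0 \,+\, \lambda^{-1} \Omega \,+\, \eps\, (\lambda - \eps A(v))^{-1} v $$
satisfies $\hat H w_\lambda = \lambda w_\lambda$ if and only if
\begin{equation} \label{eq:secular}
\lambda \,=\, \frac{1}{\lambda} \,+\, \eps^2 \sum_{l \in J} \frac{\|P_l(v)\, v\|^2}{\lambda - \eps \mu_l(v)}.
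\end{equation}
Here $\mu_l(v)$ and $P_l(v)$ are the eigenvalues and eigenprojections of $A(v)$. For a root of (\ref{eq:secular}), the substitution $\phi = v - \eps y$ shows that
\begin{equation} \label{eq:overlap}
\langle w_\lambda, e_0 \rangle \,=\, 1 \qquad {\rm and} \qquad
\langle w_\lambda, \psi \rangle \,=\, \lambda \,-\, \eps^3 \sum_{l \in J} \frac{\langle v, P_l(v)\, y \rangle}{\lambda - \eps \mu_l(v)}.
\end{equation}

We find all ten eigenvalues of $\hat H$ with the implicit function theorem. Two of them are $\lambda_\pm = \pm 1 + O(\eps^2)$. For $j \in J$, we multiply (\ref{eq:secular}) by $\lambda$ and substitute $\lambda = \eps \mu_j(v) + \eps^3 \eta$. At $\eps = 0$, the resulting equation has the simple root $\eta = -\mu_j \|P_j \phi\|^2$. This is nonzero by Proposition~\ref{prop:generic}~(a). We obtain an eigenvalue $\lambda_j$. Thus the spectrum of $\hat H$ is indexed by $\hat J = J \cup \{+,-\}$. Writing $f_j = \langle w_{\lambda_j}, \psi \rangle$, we infer from (\ref{eq:overlap}) that $f_\pm = \pm 1 + O(\eps^2)$, and
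\begin{equation} \label{eq:expansions}
\lambda_j \,=\, \eps \mu_j(\phi) + O(\eps^2), \qquad
f_j \,=\, \frac{\langle \phi, P_j y \rangle}{\mu_j \|P_j \phi\|^2} + O(\eps) \qquad \hbox{for } j \in J.
\end{equation}
The vector $t$ in (\ref{eq:normalform}) solves (\ref{eq:ucc}) if and only if the ratio $e^{is\lambda_j}/f_j$ is independent of $j \in \hat J$. In that case, $|f_j| = \|\psi\|$ for all $j$.

At $\eps = 0$, the map $y \mapsto (f_j)_{j \in J}$ is a linear isomorphism. For small $\eps$, it is therefore an analytic diffeomorphism from our ball onto its image. We use it to replace $y$ by a vector of phases $\theta \in \RR^J$. Namely, the equations $f_j = \|\psi\|\, e^{i\theta_j}$ for $j \in J$ have a unique solution in that ball, and it satisfies
\begin{equation} \label{eq:y}
y \,=\, \sum_{j \in J} e^{i \theta_j} \mu_j P_j \phi \,+\, O(\eps).
\end{equation}
From now on, the frequencies $\lambda_j$ are viewed as functions of $(\phi,\theta) \in U \times \RR^J$. The same applies to the arguments of $f_+$ and $f_-$, which we denote by
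\begin{equation} \label{eq:bigphases}
\theta_+ \,=\, O(\eps^2) \qquad {\rm and} \qquad \theta_- \,=\, \pi + O(\eps^2).
\end{equation}

It remains to record the condition $\langle \psi, \hat H \psi \rangle = 0$. Since $\hat H \Omega = e_0$ and $\langle \phi, A(\phi) \phi \rangle = 0$, we have $\langle \psi, \hat H \psi \rangle = \eps^4 G$, where $G = \langle \phi, A(y) \phi \rangle$. Only the $e_a$-coordinate of $y$ contributes to $G$. Explicitly, $G = 2\sqrt2\, \re(\bar m \langle e_a, y \rangle)$. By (\ref{eq:g}) and (\ref{eq:y}), this becomes
\begin{equation} \label{eq:G}
G \,=\, G_0 + O(\eps), \qquad {\rm where} \quad
G_0(\phi,\theta) \,=\, 2 \sum_{j=1}^4 \re\bigl( (e^{i\theta_j} + e^{i\theta_{-j}})\, g_j(\phi) \bigr).
\end{equation}
We summarize the outcome of Sections \ref{sec4} and \ref{sec5}.

\begin{proposition} \label{prop:system}
Let $\eps > 0$ be small and $\phi \in U$. If $\Omega + \eps\phi$ is a UCC state, then there exist $\theta \in \RR^J$ and $s > 0$ such that
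\begin{equation} \label{eq:system}
G \,=\, 0 \qquad {\it and} \qquad e^{is(\lambda_j - \lambda_+)} \,=\, e^{i(\theta_j - \theta_+)} \quad \hbox{for all } j \in \hat J \backslash \{+\}.
\end{equation}
\end{proposition}

These are ten real equations in the nine unknowns $(\theta,s)$. For fixed $\eps$, the functions $G$, $\lambda_j$ and $e^{i\theta_\pm}$ are defined by polynomial equations and inequalities in $\phi$ and $(e^{i\theta_j})_{j \in J}$. Hence they are semialgebraic on $U \times (S^1)^J$. The only transcendental ingredients of (\ref{eq:system}) are the exponentials on the left.

\section{Transcendence}
\label{sec6}

We now prove that the system (\ref{eq:system}) is inconsistent for almost all $\phi$. We use the following case of \cite[Theorem 3]{Ax}, for the fraction field of the ring of analytic functions on a connected open set.

\begin{theorem}[Ax] \label{thm:ax}
Let $z_1,\ldots,z_\ell$ be complex-valued real analytic functions on a connected open subset of $\RR^N$ that are linearly independent over $\QQ$ modulo constants. Then the transcendence degree of $\CC(z_1,\ldots,z_\ell,e^{z_1},\ldots,e^{z_\ell})$ over $\CC$ is at least $\ell + \varrho$, where $\varrho$ is the generic rank of the Jacobian of $(z_1,\ldots,z_\ell)$.
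\end{theorem}

The differentials of all functions in that field lie in the span of $dz_1,\ldots,dz_\ell$. Hence some $N - \varrho$ of the coordinates on $\RR^N$ are algebraically independent over it. After adjoining all coordinates, the transcendence degree is at least $\ell + N$.

This turns a family of solutions into a large family of identities. For $k \in \RR^{\hat J}$ we abbreviate $k \cdot \lambda = \sum_{j \in \hat J} k_j \lambda_j$ and $k \cdot \theta = \sum_{j \in \hat J} k_j \theta_j$. We call $k$ {\em balanced} if its ten coordinates sum to zero.

\begin{proposition} \label{prop:special}
Fix a small $\eps > 0$, and suppose that (\ref{eq:system}) has a solution with $s>0$ for a set of $\phi \in U$ that is not a null set. Then there exist a linear space $\Lambda' \subset \RR^{\hat J}$ of balanced vectors and a connected analytic submanifold $M' \subset U \times \RR^J$ of dimension at least $16 - \dim \Lambda'$, such that
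\begin{equation} \label{eq:special}
G = 0, \qquad k \cdot \lambda = 0, \qquad k \cdot \theta \,\hbox{ is constant} \qquad \hbox{on $M'$, for all } k \in \Lambda'.
\end{equation}
\end{proposition}

\begin{proof}
The solutions $(\phi,\theta,s)$ of (\ref{eq:system}) form a real analytic set, which is a countable union of analytic submanifolds. By Sard's theorem, the projection of one of these to $U$ is a submersion at some point. Hence there is a solution $(\theta(\phi), s(\phi))$ that depends analytically on $\phi$ in some open ball $U' \subset U$.

Let $\Lambda$ be the lattice of balanced integer vectors $k$ for which $s\,(k \cdot \lambda)$ is constant on $U'$. Let $\rho$ be its rank. Modulo constants, the nine functions $z_j = is(\lambda_j - \lambda_+)$ span a $\QQ$-vector space of dimension $9 - \rho$. By Theorem \ref{thm:ax} and the remark after it, the $z_j$, the $e^{z_j}$ and the real coordinates of $\phi$ generate a field of transcendence degree at least $(9-\rho) + 8 = 17 - \rho$.

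For $k \in \Lambda$, the function $e^{i k \cdot \theta}$ is also constant on $U'$, by (\ref{eq:system}). Let $Z$ be the set of all points in $U \times (S^1)^J \times \RR_{>0}$ where $G = 0$, and where $s\,(k \cdot \lambda)$ and $e^{i k \cdot \theta}$ take these constant values for all $k$ in a basis of $\Lambda$. This set is semialgebraic, and it contains our family of solutions. The generators of our field are restrictions of semialgebraic functions on $Z$, because $e^{z_j} = e^{i(\theta_j - \theta_+)}$ on $U'$. Semialgebraic maps do not increase dimension, and a semialgebraic set has the same dimension as its Zariski closure \cite[Section 2.8]{BCR}. Therefore $\dim Z \geq 17 - \rho$.

Choose a small connected analytic submanifold of $Z$ of top dimension, and lift it to a manifold $M \subset U \times \RR^J \times \RR_{>0}$. On $M$, both $s\,(k \cdot \lambda)$ and $k \cdot \theta$ are constant for all $k$ in the real span $\Lambda_\RR$. Let $\Lambda' \subset \Lambda_\RR$ be the subspace where the first of these constants is zero. Consider the projection of $M$ that forgets $s$. If $\Lambda' = \Lambda_\RR$, then its rank is at least $16 - \rho$. Otherwise, $\dim \Lambda' = \rho - 1$, and $s$ is an analytic function of $(\phi,\theta)$ on $M$, so the rank is at least $17 - \rho$. In both cases, the image contains a manifold $M'$ as claimed.
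\end{proof}

We have no control over the integers that define $\Lambda$, and they may vary with $\eps$. But the spaces $\Lambda'$ lie in compact Grassmannians, so we can let $\eps$ tend to zero.

\begin{proof}[Proof of Theorem \ref{thm:family}]
Suppose that the theorem fails for our ball $U$. By Proposition \ref{prop:system}, the hypothesis of Proposition \ref{prop:special} holds for a sequence $\eps \to 0$. We first enlarge $M'$ for each such $\eps$, and then we pass to the limit.

Let $k \in \Lambda'$. The equation $k \cdot \lambda = 0$ implies $k_+ - k_- = O(\eps \|k\|)$, because $\lambda_\pm = \pm 1 + O(\eps^2)$ and $\lambda_j = O(\eps)$ for $j \in J$. Moreover, $k_+ + k_- = -\sum_{j \in J} k_j$. For small $\eps$, it follows that $\Lambda'$ is the graph of a linear map $L : K \to \RR^2$, where $K \subset \RR^J$ is a subspace and $\|L\| \leq C$.

Fix a point $(\phi^0,\theta^0) \in M'$. Consider the common level set through this point of the functions $k \cdot \theta$, for $k \in \Lambda'$. Write $\theta = \theta^0 + \xi + h$ with $\xi \in K^\perp$ and $h \in K$. Setting $\Theta = (\theta_+,\theta_-)$, the level set is given by
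$$ h \,=\, -L^{T} \bigl( \Theta(\phi, \theta^0 + \xi + h) - \Theta(\phi^0,\theta^0) \bigr). $$
The map $\Theta$ is periodic in $\theta$. By (\ref{eq:bigphases}), the right hand side and its derivatives are $O(\eps^2)$. By the contraction principle, there is a unique solution $h(\phi,\xi)$ for each $(\phi,\xi) \in U \times K^\perp$. It is analytic, and it is uniformly $O(\eps^2)$. So, the level set is a connected analytic manifold of dimension $16 - \dim \Lambda'$. It contains $M'$ as an open subset. By analytic continuation, the identities (\ref{eq:special}) hold on the entire level set.

Passing to a subsequence, we may assume that the subspaces $K$ converge and that $\theta^0$ converges modulo $2\pi$. We keep the names $K$ and $\theta^0$ for the limits. By (\ref{eq:G}), we obtain
\begin{equation} \label{eq:limit}
G_0(\phi, \theta^0 + \xi) \,=\, 0 \qquad \hbox{for all $\phi \in U$ and all $\xi \in K^\perp$.}
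\end{equation}
Next, we divide the identity $k \cdot \lambda = 0$ by $\eps$. For bounded $k$, the expansions (\ref{eq:expansions}) give
$$ \frac{k_+ - k_-}{\eps} \,+\, \sum_{j=1}^4 (k_j - k_{-j})\, \mu_j(\phi) \,=\, O(\eps) \qquad \hbox{for all } \phi \in U. $$
The first term does not depend on $\phi$. In the limit, $\sum_{j=1}^4 (k_j - k_{-j}) \mu_j$ is thus constant on $U$ for every $k \in K$. Proposition \ref{prop:generic} (c) implies $k_j = k_{-j}$ for all $j$.

It follows that $K^\perp$ contains every vector $\xi$ with $\xi_{-j} = -\xi_j$. Put $\sigma_j = (\theta^0_j + \theta^0_{-j})/2$. We may evaluate (\ref{eq:limit}) at $\theta_{\pm j} = \sigma_j \pm \delta_j$, for arbitrary real numbers $\delta_1,\ldots,\delta_4$. The result is
$$ \sum_{j=1}^4 \cos(\delta_j)\, \re\bigl( e^{i\sigma_j} g_j(\phi) \bigr) \,=\, 0. $$
Hence $\re(e^{i\sigma_j} g_j) = 0$ on $U$ for $j=1,\ldots,4$. This contradicts Proposition \ref{prop:generic} (d).
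\end{proof}

Theorem \ref{thm:main} is now proved. Since the UCC map is continuous, we can draw a conclusion about numerical methods, such as the path lifting algorithm in \cite{ECS}.

\begin{corollary}
Let $0 < \eps < \eps_0$. For almost all $\phi \in U$, the following holds. If the states $\exp(iH(t_\nu))e_0$ converge in $\PP(\cH)$ to $\Omega + \eps\phi$, then $\|t_\nu\| \to \infty$. In particular, no path from $e_0$ to $\Omega + \eps \phi$ can be lifted to the space of amplitudes.
\end{corollary}

\begin{remark}
Exchanging creation and annihilation operators swaps $d$ with $n-d$, and it maps excitations to excitations up to sign. So, the ansatz also fails to be exact when $n-d \geq 6$ and $d \geq 2(n-d)+10$. Fermionic signs played no role in our arguments. Thus Theorem \ref{thm:main} remains true if the creation and annihilation operators are replaced by spin ladder operators.
\end{remark}

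We close with three questions. First, the smallest system covered by our theorem has $d=6$ and $n=28$. The count in Section \ref{sec2} suggests that exactness fails much earlier, and it would be good to determine all pairs $(d,n)$ for which it holds. Second, our proof applies to almost every state in an explicit family, but it does not certify any single state. Is there a counterexample with algebraic coordinates? Third, is every real state equal to $\pm\exp(T-T^*)e_0$ for some real $T$? Our method does not apply there, because the circle in Lemma \ref{lem:circle} does not preserve the real amplitudes.

\begin{thebibliography}{99}
\small

\bibitem{Anand}
A.~Anand, P.~Schleich, S.~Alperin-Lea, P.~W.~K.~Jensen, S.~Sim, M.~D\'iaz-Tinoco, J.~S.~Kottmann, M.~Degroote, A.~F.~Izmaylov and A.~Aspuru-Guzik:
{\em A quantum computing view on unitary coupled cluster theory},
Chemical Society Reviews {\bf 51} (2022) 1659--1684.

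\bibitem{Ax}
J.~Ax: {\em On Schanuel's conjectures}, Annals of Mathematics {\bf 93} (1971) 252--268.

\bibitem{BKN}
R.~J.~Bartlett, S.~A.~Kucharski and J.~Noga:
{\em Alternative coupled-cluster ans\"atze II. The unitary coupled-cluster method},
Chemical Physics Letters {\bf 155} (1989) 133--140.

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy: {\em Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{ECS}
F.~A.~Evangelista, G.~K.-L.~Chan and G.~E.~Scuseria:
{\em Exact parameterization of fermionic wave functions via unitary coupled cluster theory},
Journal of Chemical Physics {\bf 151} (2019) 244112; arXiv:1910.10130.

\bibitem{God}
C.~Godsil: {\em State transfer on graphs}, Discrete Mathematics {\bf 312} (2012) 129--147.

\bibitem{Kato}
T.~Kato: {\em Perturbation Theory for Linear Operators}, second edition, Springer, Berlin, 1976.

\bibitem{Kut}
W.~Kutzelnigg: {\em Pair correlation theories}, in: Methods of Electronic Structure Theory (H.~F.~Schaefer, ed.), Plenum, New York, 1977, 129--188.

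\bibitem{Peruzzo}
A.~Peruzzo, J.~McClean, P.~Shadbolt, M.-H.~Yung, X.-Q.~Zhou, P.~J.~Love, A.~Aspuru-Guzik and J.~L.~O'Brien:
{\em A variational eigenvalue solver on a photonic quantum processor},
Nature Communications {\bf 5} (2014) 4213.

\bibitem{Zil}
B.~Zilber: {\em Exponential sums equations and the Schanuel conjecture},
Journal of the London Mathematical Society {\bf 65} (2002) 27--44.

\end{thebibliography}

\end{document}
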